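\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amssymb, amsthm, geometry}
\usepackage{hyperref}

\title{Sparse small points on jacobians without the height jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Kb}{\bar{K}}
\newcommand{\hh}{\hat{h}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}
\maketitle

\begin{abstract}
In 2016 Holmes proved, for certain families of jacobians over bases of any dimension, that the points of bounded degree at which a non-torsion section has small N\'eron--Tate height are not Zariski dense. We give a short proof of his theorem. The place-by-place analysis of the height is replaced by Weil's height machine and one application of Riemann--Roch. No metrics or integral models occur, and the hypothesis that the family has a model over the integers can be dropped.
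\end{abstract}

\tableofcontents

\section{Introduction}

Silverman \cite{Sil83} and Tate \cite{Tat83} compared the N\'eron--Tate height of a section of a one-parameter family of abelian varieties with a Weil height on the base. Holmes \cite{Hol16} proposed the following property as a counterpart, over bases of any dimension, of the resulting finiteness theorem.

\begin{definition}
Let $A$ be an abelian scheme over a variety $S/K$, and let $\sigma\in A(S)$. Put
\[
\mathbf{T}_\epsilon(d)=\{s\in S(\Kb) : [\kappa(s):K]\le d,\ \hh(\sigma(s))\le\epsilon\}.
\]
The pair $(A/S,\sigma)$ has \emph{sparse small points} if for each $d\ge1$ one can find $\epsilon>0$ for which $\mathbf{T}_\epsilon(d)$ is not Zariski dense in $S$.
\end{definition}

He conjectured that every section of infinite order has this property, and showed that uniform boundedness of torsion on abelian varieties would follow. Uniform bounds for torsion and small points have since been obtained over function fields of characteristic zero by Looper and Yap \cite{LY26} and by Gao and Gu \cite{GG26}; over number fields the uniform bounds of \cite{GG26} depend on a Szpiro-type conjecture.

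The main theorem of Holmes \cite[theorem 3.17]{Hol16} establishes his conjecture unconditionally for a class of jacobians. We reprove it in full as theorem~\ref{thm:main}. Here is the case that is easiest to state.

\begin{theorem}\label{thm:intro}
Let $X/K$ be a regular projective variety with $\on{Pic}(X)\otimes\bb{Q}\cong\bb{Q}$. Let $C/X$ be an aligned nodal curve with $C$ regular, smooth over a dense open $S\subseteq X$, and let $J/S$ be its jacobian. If $\sigma\in J(S)$ has infinite order and is the class of a divisor supported on sections of $C/X$, then $(J/S,\sigma)$ has sparse small points.
\end{theorem}

Alignment is a condition on dual graphs, recalled in section~\ref{sec:aligned}. For regular $C$ it is equivalent to the existence of a N\'eron model of $J$ over $X$ \cite{Hol19}, though we will not use this.

The difficulty lies in finding a line bundle $L$ on $X$ and an integer $n>0$ with
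\begin{equation}\label{eq:tate}
n\,\hh(\sigma(s))=h_L(s)+O(1)\qquad (s\in S(\Kb)).
\end{equation}
When $X$ is a curve, this is due to Tate for elliptic surfaces. Lang \cite[chapter 12]{Lan83} and Call \cite{Cal86} treated abelian varieties whose N\'eron models have good completions, and Green \cite{Gre89} proved the general case using toroidal compactifications. Later proofs over a curve were given by Biesel, Holmes and de Jong \cite{BHdJ17} using the height jump, and, in a sharper form, by Carney \cite{Car21} using the adelic line bundles of Yuan and Zhang. In higher dimension, Holmes builds $L$ from a N\'eron model of finite type \cite{Hol19, Hol17} and an extension of the Poincar\'e bundle. He bounds the error at the finite places through Green's functions of resistive networks \cite{BHdJ17}, and at infinity through the asymptotics of the biextension metric \cite{BGHdJ18}.

Our proof uses none of these results. We extend a multiple of $\sigma$ to a line bundle $M$ on $C$ which has degree zero on every component of every fibre, and take any Weil height $h_M$ on the total space $C$. The height machine shows that $h_M$ is bounded on the principal divisors of the shape
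\[
(g+1)P-Q_0-\dots-Q_g
\]
in the smooth fibres, uniformly in the fibre; here $g$ is the genus. By Riemann--Roch, $P$ and $Q_0$ can be prescribed freely. A maximum principle then forces $h_M$ to agree with minus the N\'eron--Tate pairing against $M$, with the same uniform bound. Evaluating on $\sigma$ gives \eqref{eq:tate}.

This uniform comparison (lemma~\ref{lem:max} and proposition~\ref{prop:uniform}) is the step that we have not found in the literature. It is in the spirit of the constructions of canonical heights by N\'eron \cite{Ner65} and Tate, where an almost additive function is shown to be close to an additive one. In passing from \eqref{eq:tate} to sparsity, by means of a pencil and the Lang--N\'eron theorem, we follow Holmes.

Section~\ref{sec:torsion} gives a short version of Holmes's reformulation of uniform boundedness. The proof of the main theorem is in section~\ref{sec:small} and is independent of it.

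\subsection{Conventions}

As in \cite{Hol16}, the field $K$ is $\bb{Q}$ or $\bb{F}_q(T)$. Varieties are integral, separated and of finite type, and $\kappa(s)$ is the residue field of $s$. A \emph{nodal curve} is a proper flat morphism of finite presentation whose geometric fibres are connected reduced curves with at most ordinary double points. A function on the points of a curve is extended to divisors by linearity.

\section{Torsion points and uniform boundedness}\label{sec:torsion}

The proof below is a variant of that of \cite[theorem 2.3]{Hol16}. A Hilbert scheme takes the place of the moduli stack, and a Zariski closure that of the induction.

\begin{theorem}
The following are equivalent.
\begin{enumerate}
\item[(a)] For each $g$, the orders of the $K$-rational torsion points on principally polarised abelian varieties of dimension $g$ over $K$ are bounded.
\item[(b)] For each abelian scheme over a variety $S/K$, each section $\sigma$ of infinite order and each $d$, the points $s$ of degree at most $d$ with $\sigma(s)$ torsion are not Zariski dense.
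\end{enumerate}
\end{theorem}

\begin{proof}
Assume (b). Principally polarised abelian varieties of dimension $g$ with a linear rigidification have a quasi-projective fine moduli scheme $\ca{H}/K$ \cite[proposition 7.3]{MFK94}, with universal family $\ca{A}$. Rigidifications exist over any field, so every abelian variety in (a) is a fibre over $\ca{H}(K)$. Take the closure of the set of points of $\ca{A}(K)$ that are torsion in their fibres, and let $S$ be one of its finitely many irreducible components. The tautological section of $\ca{A}\times_{\ca{H}}S$ is torsion at a dense set of $K$-points, so it has finite order. This proves (a).

Assume (a). Since $(A\times A^\vee)^4$ is principally polarised (Zarhin), the polarisation is irrelevant. Weil restriction extends the bound to separable extensions of $K$ of degree at most $d$. This covers all extensions of degree at most $d$, since a power of Frobenius maps a finite extension of $\bb{F}_q(T)$ isomorphically onto its maximal separable subextension. So the points in (b) all lie in the proper closed subset $\{N\sigma=0\}$, for a single $N>0$.
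\end{proof}

\section{Sparsity of small points}\label{sec:small}

\subsection{Classical facts about heights}

We quote three facts. The first two hold over the algebraic closure of any field with a product formula.

\begin{enumerate}
\item[(H1)] \emph{The height machine} \cite[chapter 4]{Lan83}. A line bundle $N$ on a proper scheme $V$ has a Weil height $h_N$. Up to bounded functions it is well defined, additive in $N$ and compatible with pullback.

(This is often stated for projective $V$. In general, Chow's lemma gives a surjection $\rho\colon V'\to V$ with $V'$ projective. The projective case, applied to $V'\times_VV'$, shows that $h_{\rho^*N}$ descends to $V$ up to a bounded function.)

\item[(H2)] \emph{The N\'eron--Tate pairing of one curve} \cite[\S\S8.10, 9.4]{BG06}. Let $Y$ be a smooth projective connected curve. The principal polarisation of its jacobian defines a positive semi-definite bilinear form $\pair{\ ,\ }$ on $\on{Pic}^0(Y)$, and we normalise $\hh(x)=\pair{x,x}$. For $N\in\on{Pic}^0(Y)$ and $P_0\in Y$, the function $P\mapsto-\pair{N,P-P_0}$ is a Weil height for $N$.

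(Indeed $\pair{x,\cdot}$ is a Weil height for $t_x^*\Theta-\Theta$, whose restriction to $Y$ has class $-x$. No uniformity in $Y$ or $N$ is asserted.)

\item[(H3)] \emph{The Lang--N\'eron theorem} \cite[chapter 6, \S5]{Lan83}, \cite[\S6 and theorem 9.15]{Con06}. Let $F$ be the function field of a normal projective variety over an algebraically closed field $k$, with the product formula defined by an ample line bundle. Let $A/F$ be an abelian variety. There are an abelian variety $B/k$ and a homomorphism $\tau\colon B_F\to A$ with finite kernel (the trace) such that every point of $A(F)$ of canonical height zero, for a symmetric ample line bundle, has a positive multiple in $\tau(B(k))$.
\end{enumerate}

Over $\Kb$ we also have Northcott's theorem, and its consequence that points of infinite order have positive canonical height.

\subsection{Line bundles on aligned curves}\label{sec:aligned}

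Let $X$ be a regular variety and $C/X$ a nodal curve, smooth over a dense open $S$. Let $x$ be a geometric point of $X$, with strictly henselian local ring $R$, and let $\Gamma_x$ be the dual graph of $C_x$. At the node corresponding to an edge $e$, the curve has formal equation $yz=a_e$ for a non-zero non-unit $a_e\in R$. Following \cite{Hol19}, we call $C/X$ \emph{aligned} if, for every $x$ and any two edges $e,e'$ on a common cycle of $\Gamma_x$, some positive power of the ideal $(a_e)$ equals some positive power of $(a_{e'})$.

A line bundle on $C$ has \emph{multidegree zero} at a point of $X$ if it has degree zero on each irreducible component of the fibre. This is unaffected by extending the residue field. Over a curve, the next lemma is the classical correction by a vertical divisor. In general it does the work that N\'eron models of finite type \cite{Hol19, Hol17} do in \cite{Hol16}.

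\begin{lemma}\label{lem:extend}
Suppose that $C$ is regular and $C/X$ is aligned. Let $D$ be a divisor on $C$ of degree zero on the generic fibre. Then for some $n>0$ the line bundle $\ca{O}(nD)|_{C_S}$ extends to a line bundle $M$ on $C$ of multidegree zero at every point of $X$.
\end{lemma}

\begin{proof}
Let $\xi$ be one of the finitely many codimension-one points of $X$ outside $S$. Over $\ca{O}_{X,\xi}$ the curve is a regular fibred surface, so the kernel of the intersection form on the components of $C_\xi$ is spanned by the whole fibre \cite[theorem 9.1.23]{Liu02}. As $D\cdot C_\xi=0$, some rational combination $\Phi_\xi$ of these components makes $D+\Phi_\xi$ orthogonal to all of them. Take closures in $C$, choose a common denominator $n$, and put $M=\ca{O}(nD+n\sum_\xi\Phi_\xi)$. This is a line bundle because $C$ is regular, and it has multidegree zero at all points of codimension one. We show that it has multidegree zero at any geometric point $x$.

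Let $\mathfrak{p}\subset R$ be a prime of height one, and let $W$ be a set of vertices of $\Gamma_x$ such that $a_e\in\mathfrak{p}$ for every edge $e$ leaving $W$. Then $M$ has total degree zero on $W$, by the usual specialisation argument. Namely, map the spectrum $\Delta$ of a complete discrete valuation ring to $\on{Spec}R$, sending its generic point to $\mathfrak{p}$ and its closed point to the closed point. Normalising $C_\Delta$ pulls apart exactly the nodes with $a_e\in\mathfrak{p}$, so $W$ becomes an open and closed part of the special fibre. As $\Delta$ is henselian, this lifts to an open and closed part of the normalisation. That part is proper and flat over $\Delta$, and $M$ has degree zero on its generic fibre, because $\mathfrak{p}$ lies over a codimension-one point of $X$.

Now fix a spanning tree of $\Gamma_x$. Let $e$ be an edge of the tree, $W$ the set of vertices on one side of it, and $\mathfrak{p}$ a height-one prime containing $a_e$. Any other edge $e'$ leaving $W$ lies on a cycle with $e$, so $a_{e'}\in\mathfrak{p}$ by alignment. Hence $M$ has total degree zero on $W$. The complement of any vertex is a disjoint union of such sets $W$, and $M$ has degree zero on $C_x$. So $M$ has degree zero at every vertex.
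\end{proof}

\subsection{Comparing a Weil height with the N\'eron--Tate pairing}\label{sec:compare}

We begin with a single curve. The point of the following lemma is that the constant in the conclusion is the constant in the hypothesis.

\begin{lemma}\label{lem:max}
Let $Y$ be a curve of genus $g$ as in \textup{(H2)}, let $N\in\on{Pic}^0(Y)$, and let $h$ be a Weil height for $N$. Suppose that $h(E)\le c$ for every principal divisor of the shape $E=(g+1)P-Q_0-\dots-Q_g$. Then
\[
|h(P)-h(Q)+\pair{N,P-Q}|\le c\qquad\text{for all }P,Q\in Y.
\]
\end{lemma}

\begin{proof}
The function $\varphi(P)=h(P)+\pair{N,P-P_0}$ is bounded by (H2), and it agrees with $h$ on principal divisors. Given $P$ and $Q$, the divisor $(g+1)P-Q$ has degree $g$, so by Riemann--Roch it is linearly equivalent to some $Q_1+\dots+Q_g$. Therefore
\[
(g+1)\varphi(P)\le\varphi(Q)+g\sup\varphi+c.
\]
Taking the supremum over $P$ gives $\sup\varphi\le\varphi(Q)+c$ for every $Q$. So any two values of $\varphi$ differ by at most $c$.
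\end{proof}

For the rest of this subsection, $X/K$ is a projective variety, $C/X$ is a nodal curve of genus $g$ which is smooth over a dense open $S$, and $M$ is a line bundle on $C$ of multidegree zero at every point of $X$. The next lemma is a form of the standard fact that the pairings of N\'eron and Deligne respect linear equivalence; see \cite[\S2]{Kah20} for a related statement about cycles.

\begin{lemma}\label{lem:principal}
Let $Z$ be a normal variety over $\Kb$ with function field $F$, and let $Z\to X$ be a $K$-morphism whose image meets $S$. Let $P_i\colon Z\to C$ be finitely many $X$-morphisms and $m_i$ integers such that $E=\sum m_iP_i$ is principal on $C_F$. Then $\bigotimes_i(P_i^*M)^{\otimes m_i}$ is trivial on $Z$.
\end{lemma}

\begin{proof}
Write $E=\on{div}f$ on the smooth curve $C_F$. Choose a rational section $t$ of $M$ on $C_F$ whose divisor $G=\sum n_QQ$ avoids the $P_i$, and put $f(G)=\prod_Q\on{Norm}_{\kappa(Q)/F}(f(Q))^{n_Q}\in F^\times$. Then
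\[
u=f(G)^{-1}\bigotimes_i(P_i^*t)^{\otimes m_i}
\]
is a non-zero rational section of our line bundle. As $Z$ is normal, it is enough to show that $u$ has order zero at each codimension-one point $\zeta$ of $Z$.

Pull $C$ back to $\ca{O}_{Z,\zeta}$ and resolve its singularities \cite[\S10.3]{Liu02}. On the resulting regular fibred surface write $\on{div}f=\bar E+V$ and $\on{div}t=\bar G+V'$, where bars denote closures and $V,V'$ are vertical. The order of $f(G)$ at $\zeta$ is $\on{div}f\cdot\bar G$, so
\[
\on{ord}_\zeta u=\bar E\cdot(\bar G+V')-(\bar E+V)\cdot\bar G=\bar E\cdot V'-V\cdot\bar G.
\]
A principal divisor has degree zero on vertical curves, so $\bar E\cdot V'=-V\cdot V'$. Thus $\on{ord}_\zeta u=-V\cdot\on{div}t=-\deg(M|_V)$. This vanishes, since each component of $V$ either is contracted by the resolution or comes from a component of a fibre of $C/X$.
\end{proof}

\begin{proposition}\label{prop:uniform}
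Let $h_M$ be a Weil height for $M$ on $C$. There is a constant $c$ such that for all $s\in S(\Kb)$ and all $P,Q\in C_s(\Kb)$,
\[
|h_M(P)-h_M(Q)+\pair{M_s,P-Q}|\le c.
\]
\end{proposition}

\begin{proof}
Work over $\Kb$. In the $(g+2)$-fold fibre power of $C_S/S$, let $\Sigma$ be the locus of tuples $(P,Q_0,\dots,Q_g)$ for which $(g+1)P-\sum Q_i$ is principal. It is closed, being the preimage of the zero section of the jacobian. Take its closure in the fibre power of $C/X$, and let $Z$ be the normalisation of an irreducible component of that closure. The variety $Z$ is proper, and by lemma~\ref{lem:principal} the line bundle $(P^*M)^{\otimes(g+1)}\otimes\bigotimes_iQ_i^*M^{-1}$ on it is trivial. By (H1), the function $(g+1)h_M(P)-\sum h_M(Q_i)$ is bounded on $Z(\Kb)$. There are finitely many $Z$, so it is bounded on $\Sigma(\Kb)$, say by $c$. Now apply lemma~\ref{lem:max} to the restriction of $h_M$ to each $C_s$.
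\end{proof}

\subsection{Heights and pencils}

We say that a line bundle $L$ on a projective variety $X/K$ \emph{moves} if some $L^{\otimes m}$ with $m>0$ has non-zero sections $t_0,t_1$ whose ratio is non-constant, that is, transcendental over $K$. For normal $X$ this says that $h^0(X,L^{\otimes m})\ge2$, the dimension being taken over the field of constants of $X$. The following is \cite[corollary 3.14]{Hol16}, with a direct proof.

\begin{lemma}\label{lem:pencil}
If $L$ moves, then a set of points of $X(\Kb)$ on which the degree and $h_L$ are bounded above is not Zariski dense.
\end{lemma}

\begin{proof}
Put $f=t_1/t_0$. Choose a very ample $H$ with $H\otimes L^{\otimes m}$ very ample, and a basis $(w_j)$ of the sections of $H$. The products $t_iw_j$ are sections of $H\otimes L^{\otimes m}$, so wherever $t_0(s)\ne0$ we have
\[
h(f(s))+h\big([w_j(s)]_j\big)=h\big([t_iw_j(s)]_{i,j}\big)\le h_{H\otimes L^{\otimes m}}(s)+O(1),
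\]
where $h$ is the standard height on projective space. Hence $h(f(s))\le m\,h_L(s)+O(1)$. By Northcott's theorem, our set lies in the union of $\{t_0=0\}$ and finitely many fibres of $f$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{definition}[{\cite{Hol16}}]
A line bundle $L$ on a projective variety of dimension $r$ is \emph{ample-positive} if $L\cdot H^{r-1}>0$ for all ample $H$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $X/K$ be a regular projective variety, and let $C/X$ be a nodal curve with $C$ regular, smooth over a dense open $S\subseteq X$. Suppose that
\begin{enumerate}
\item $C/X$ is aligned;
\item every ample-positive line bundle on $X$ moves.
\end{enumerate}
Let $J/S$ be the jacobian, and let $\sigma\in J(S)$ be a section of infinite order which is the class of a divisor $D=\sum d_i\sigma_i$ with $\sigma_i\in C(X)$. Then $(J/S,\sigma)$ has sparse small points.
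\end{theorem}

This is \cite[theorem 3.17]{Hol16}, with $X$ in the role of $\ca{S}_K$. There it is also assumed that $C$ extends to a nodal curve over a regular projective model $\ca{S}$ of $X$ over $\bb{Z}$ or $\bb{P}^1_{\bb{F}_q}$. Theorem~\ref{thm:intro} is a special case, since in Picard rank one an ample-positive line bundle is ample.

\begin{proof}
If $X$ is a point, take $\epsilon<\hh(\sigma)$. So let $r=\dim X\ge1$. Take $n$ and $M$ from lemma~\ref{lem:extend}, and define
\[
L=\bigotimes_i(\sigma_i^*M)^{\otimes(-d_i)}.
\]

\medskip\noindent\emph{Step 1: the case where $L$ is ample-positive.}
For $s\in S(\Kb)$ the class of $M_s$ is $n\sigma(s)$. As $D$ has degree zero, it is a finite sum of differences of sections. So proposition~\ref{prop:uniform} and (H1) give
\[
n\,\hh(\sigma(s))=\pair{M_s,D_s}=-\sum_id_i\,h_M(\sigma_i(s))+O(1)=h_L(s)+O(1),
\]
which is \eqref{eq:tate}. If $L$ is ample-positive then it moves, and by lemma~\ref{lem:pencil} no set $\mathbf{T}_\epsilon(d)$ is Zariski dense.

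\medskip\noindent\emph{Step 2: otherwise $\sigma$ has height zero on the generic fibre.}
Suppose that $L\cdot H^{r-1}\le0$ for some ample $H$. The same inequality then holds on the normalisation $X'$ of some irreducible component of $(X_{\Kb})_{\mathrm{red}}$. Let $F=\Kb(X')$, with the product formula defined by $H$.

We recall how heights over $F$ are computed. Let $P\in C_F(F')$ with $F'/F$ finite, and let $Z$ be the normalisation of $X'$ in $F'$. Then $P$ extends to a morphism $Z^\circ\to C$ on an open $Z^\circ\subseteq Z$ whose complement has codimension at least two. So $P^*M$ defines a Weil divisor class on $Z$, and we put
\[
h(P)=\frac{P^*M\cdot H_Z^{\,r-1}}{[F':F]},
\]
which does not depend on $F'$. For $\ca{O}(1)$ on a projective space this recipe gives the standard height \cite[chapter 3, \S3]{Lan83}. By Chow's lemma $C_{X'}$ has a projective modification, necessarily with the same generic fibre, and there $M$ is a difference of very ample bundles. Hence $h$ is a Weil height for $M$ on $C_F$.

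By lemma~\ref{lem:principal}, applied to the varieties $Z^\circ$, the function $h$ vanishes on principal divisors. So lemma~\ref{lem:max} holds over $\bar F$ with $c=0$, and the N\'eron--Tate height $\hh_F$ over $F$ satisfies
\[
0\le n\,\hh_F(\sigma)=-\sum_id_i\,h(\sigma_i)=(L\cdot H^{r-1})_{X'}\le0.
\]

\medskip\noindent\emph{Step 3: in that case $\hh(\sigma(s))$ is generically a positive constant.}
By (H3) we have $m\sigma=\tau(b)$ for some $m>0$ and $b\in B(\Kb)$, and $b$ has infinite order because $\sigma$ does. Over a dense open $S'\subseteq X'$ lying above $S$, the map $\tau$ spreads out to a homomorphism $B\times S'\to J_{S'}$ with finite kernel.

The height $\hh$ on the fibres of $J$ is the canonical height of a symmetric relatively ample line bundle. Its pullbacks to the fibres $B\times\{s\}$ are symmetric and ample, and they are algebraically equivalent because $S'$ is connected. They therefore differ by $2$-torsion, and define one and the same canonical height $\hh_B$ on $B(\Kb)$. Thus
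\[
\hh(\sigma(s))=\hh_B(b)/m^2>0\qquad\text{for all }s\in S'(\Kb).
\]
The map $X'\to X$ is integral and surjective, and heights are invariant under conjugation over $K$. So for $0<\epsilon<\hh_B(b)/m^2$ the set $\mathbf{T}_\epsilon(d)$ lies in the image of $X'\setminus S'$, which is a proper closed subset of $X$.
\end{proof}

\begin{remark}
The estimate \eqref{eq:tate} was obtained without the second hypothesis of the theorem. That hypothesis serves only to make lemma~\ref{lem:pencil} applicable, so it is needed only for the one line bundle $L$. We do not know how to remove it.
\end{remark}

\end{document}
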